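\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\BM}{\partial\M}
\newcommand{\vd}{\varepsilon}
\newcommand{\up}[1]{{\uparrow}#1}

\title{A short proof of the spectral property\\ for concurrent systems, and a probabilistic application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A concurrent system is a trace monoid acting partially on a finite set of states. Abbes, Mairesse and Chen proved that an accessible system is irreducible if and only if deleting any one letter strictly lowers its growth rate. We give a short proof of this theorem from the definitions. It rests on one observation: in an irreducible trace monoid, an occurrence of a factor containing every letter can be located by counting a single letter. The only analytic tool is the geometric series.

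As an application, we recover the uniqueness of the uniform measure by a maximum principle on the states.
\end{abstract}

\section{Introduction}

In a trace monoid, letters stand for actions, and two letters commute when the actions are concurrent. Letting the monoid act on a finite set of states, with a sink that absorbs the forbidden actions, one obtains a \emph{concurrent system}~\cite{abbes19}. Its executions are counted by a growth series, whose radius of convergence $r$ is the \emph{characteristic root} of the system.

\paragraph*{The spectral property.}
Deleting a letter $a$ leaves a smaller system, of characteristic root $r^a\geq r$. The system has the \emph{spectral property} if $r^a>r$ for all~$a$. The main theorem of Abbes, Mairesse and Chen~\cite{amc} says that, for accessible systems, this property is equivalent to irreducibility. It is not a direct consequence of Perron--Frobenius theory, because the digraph that encodes the executions need not be strongly connected.

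The proof in~\cite{amc} encodes executions as paths by means of the Cartier--Foata normal form, and applies Perron--Frobenius theory to select a state and a period. It constructs special loops, called linking executions, all of the same length. It then interleaves them with $a$-free blocks of that length, and derives a convolution inequality from a recursively defined family of sets. The conclusion uses Pringsheim's theorem and the rationality of the growth series, which comes from M\"obius inversion.

Abbes and Jug\'e~\cite{aj} have since returned to the spectral property, in a framework where executions carry weights. We have not seen the details of their proof, so the comparison below is with~\cite{amc}. Our argument also covers weights (Remark~\ref{rem:weights}).

\paragraph*{Description of the results.}
We prove the full equivalence in Theorem~\ref{thm:main}. From~\cite{amc} we keep the idea of separating $a$-free executions by a fixed execution, in order to bound their growth series. Three changes remove the rest of the apparatus.
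\begin{enumerate}
\item \emph{Any} execution containing every letter is a separator (Lemma~\ref{lem:key}). No linking executions are needed.
\item The blocks have arbitrary lengths, so they are counted by a geometric series. Normal forms, digraphs, Perron--Frobenius theory and the recursive construction all disappear.
\item Submultiplicativity replaces rationality. M\"obius inversion and complex analysis are used in neither implication.
\end{enumerate}
The proof is self-contained: it uses two classical facts, Propositions~\ref{prop:fekete} and~\ref{prop:proj}, and we prove both. It also gives an explicit gap between $r$ and~$r^a$ (Remark~\ref{rem:gap}).

Section~\ref{sec:proba} is not needed for the main theorem. It gives a short proof of the principal application found in~\cite{amc}, the uniqueness of the uniform measure.

\paragraph*{Related ideas.}
Deducing a growth gap from a free product and a divergent series is a known method in geometric group theory~\cite{dpps,act}. So is obtaining the divergence from Fekete's lemma; see~\cite[\S10]{bcm} for a recent use in monoids. Our inequality~\eqref{eq:kraft} is a form of the Kraft--McMillan inequality for codes. Lemma~\ref{lem:key} is in the spirit of the work on pattern matching in trace monoids~\cite{lwz,messner}, and may well be known in that setting. The first hitting times used in Section~\ref{sec:proba} are taken from~\cite[\S6.2]{abbes-sync}.

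\section{Preliminaries}

We use the convention $1/\infty=0$. The following is a form of Fekete's lemma.

\begin{proposition}\label{prop:fekete}
Let $(g_n)_{n\geq0}$ be non negative reals with $g_0\geq1$ and $g_{m+n}\leq g_mg_n$ for all $m,n$. Then the radius of convergence $r$ of $G(t)=\sum_n g_nt^n$ is positive, and
\[
G(t)\geq\frac1{1-t/r}\qquad\text{for }0<t<r.
\]
\end{proposition}

\begin{proof}
Fix $n\geq1$. Since $g_{kn+j}\leq g_n^kg_j$ for $0\leq j<n$, the series converges at every $t>0$ such that $g_nt^n<1$. Hence $r>0$ and $g_n\geq r^{-n}$. Multiply by $t^n$ and sum.
\end{proof}

\section{Trace monoids and concurrent systems}

\subsection{Trace monoids}

Let $\Sigma$ be a finite alphabet, let $I$ be a symmetric and irreflexive relation on~$\Sigma$, and put $D=(\Sigma\times\Sigma)\setminus I$. The \emph{trace monoid} $\M$ is the quotient of $\Sigma^*$ by the relations $bc=cb$ for $(b,c)\in I$. It is \emph{irreducible} if the graph $(\Sigma,D)$ is connected. We write $\vd$ for the empty trace, $|x|$ for the length of a trace~$x$, and $|x|_b$ for its number of occurrences of the letter~$b$.

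For $(b,c)\in D$, the case $b=c$ included, erasing all letters other than $b$ and $c$ respects the defining relations. This gives a morphism $\pi_{b,c}$ from $\M$ to the free monoid $\{b,c\}^*$. The next statement is the classical projection lemma; see~\cite{book}.

\begin{proposition}\label{prop:proj}
If $\pi_{b,c}(x)=\pi_{b,c}(x')$ for all $(b,c)\in D$, then $x=x'$.
\end{proposition}

\begin{proof}
We use induction on $|x|$, the case $x=\vd$ being clear. Let $x=bx_1$ with $b\in\Sigma$. Every word $\pi_{b,c}(x')$ begins with~$b$. So, in a word representing~$x'$, the letter $b$ occurs and commutes with all the letters before its first occurrence. Thus $x'=bx'_1$. By cancellation in free monoids, $x_1$ and $x_1'$ have the same projections, hence are equal.
\end{proof}

\subsection{Concurrent systems and their growth series}\label{sec:systems}

\begin{definition}
A \emph{concurrent system} $(\M,X,\bot)$ consists of a finite non empty set $X$ of \emph{states} and a right action of a trace monoid $\M$ on $X\sqcup\{\bot\}$ which fixes~$\bot$. A trace $x$ is an \emph{execution from} $\alpha\in X$ if $\alpha\cdot x\neq\bot$. We denote by $\M_\alpha$ the set of these executions, and put $\M_{\alpha,\beta}=\{x\in\M:\alpha\cdot x=\beta\}$. The system is:
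\begin{itemize}
\item \emph{accessible} if $\M_{\alpha,\beta}\neq\emptyset$ for all states $\alpha,\beta$;
\item \emph{alive} if, for every state~$\alpha$, every letter occurs in some execution from~$\alpha$;
\item \emph{irreducible} if it is accessible and alive, and $\M$ is irreducible.
\end{itemize}
\end{definition}

The growth series of the system are
\[
G_{\alpha,\beta}(t)=\sum_{x\in\M_{\alpha,\beta}}t^{|x|},
\qquad
G(t)=\sum_{\alpha,\beta\in X}G_{\alpha,\beta}(t)=\sum_{n\geq0}g_nt^n.
\]
The \emph{characteristic root} $r$, possibly infinite, is the least of the radii of convergence of the~$G_{\alpha,\beta}$. Since all coefficients are non negative, it is also the radius of convergence of~$G$.

Call \emph{trajectory} a pair $(\alpha,x)$ with $x\in\M_\alpha$, so that $g_n$ counts the trajectories of length~$n$. Any factorization $x=x'x''$ \emph{splits} $(\alpha,x)$ into two trajectories $(\alpha,x')$ and $(\alpha\cdot x',x'')$, from which it can be recovered. Therefore $g_{m+n}\leq g_mg_n$. As $g_0=\#X\geq1$, Proposition~\ref{prop:fekete} applies to every concurrent system, accessible or not.

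\section{The spectral property}

\subsection{Definition of the spectral property}

For $a\in\Sigma$, let $\M^a$ be the submonoid of traces in which $a$ does not occur. Restricting the action gives a concurrent system $(\M^a,X,\bot)$. The objects attached to it carry the exponent~$a$. It has fewer executions, so $r^a\geq r$.

\begin{definition}
A concurrent system has the \emph{spectral property} if $r^a>r$ for all $a\in\Sigma$.
\end{definition}

\subsection{Factors containing every letter}

\begin{lemma}\label{lem:key}
Let $\M$ be an irreducible trace monoid, and let $y\in\M$ contain every letter. If $uyv=u'yv'$, and if $|u|_a=|u'|_a$ for some letter~$a$, then $u=u'$ and $v=v'$.
\end{lemma}

\begin{proof}
Suppose that $|u|_b=|u'|_b$ and $(b,c)\in D$. With $\pi=\pi_{b,c}$, we have two factorizations of the same word:
\[
\pi(u)\,\pi(y)\,\pi(v)=\pi(u')\,\pi(y)\,\pi(v').
\]
On both sides, the first $b$ of $\pi(y)$ is the $(|u|_b+1)$-th $b$ of the whole word. So the two copies of $\pi(y)$ are at the same place, that is, $\pi(u)=\pi(u')$ and $\pi(v)=\pi(v')$. In particular $|u|_c=|u'|_c$.

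Starting from~$a$, this argument reaches every pair $(b,c)\in D$, because $(\Sigma,D)$ is connected. We conclude by Proposition~\ref{prop:proj}.
\end{proof}

\subsection{The spectral property for concurrent systems}

\begin{theorem}[Abbes, Mairesse and Chen]\label{thm:main}
An accessible concurrent system is irreducible if and only if it has the spectral property.
\end{theorem}

\begin{proof}
Assume that the system is irreducible, and fix a letter~$a$. Given two states $\alpha$ and~$\beta$, choose $y=y_{\alpha,\beta}\in\M_{\beta,\alpha}$ containing every letter. Such a trace exists: starting from~$\beta$, liveness lets us reach the letters one after the other, and accessibility lets us end at~$\alpha$.

For $k\geq0$ and $u_1,\dots,u_k\in\M^a_{\alpha,\beta}$, consider the execution
\[
w=u_1y\,u_2y\cdots u_ky\in\M_{\alpha,\alpha}.
\]
It determines~$k$, since $|w|_a=k|y|_a$. If $k\geq1$, it determines $u_1$ and $u_2y\cdots u_ky$ by Lemma~\ref{lem:key}, since $|u_1|_a=0$. By induction, it determines $(u_1,\dots,u_k)$. Hence, for $0<t<r$,
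\[
\sum_{k\geq0}\bigl(t^{|y|}G^a_{\alpha,\beta}(t)\bigr)^k\leq G_{\alpha,\alpha}(t)<\infty,
\]
and therefore
\begin{equation}\label{eq:kraft}
t^{|y|}\,G^a_{\alpha,\beta}(t)<1.
\end{equation}
As $G^a_{\alpha,\alpha}(t)\geq1$, the case $\alpha=\beta$ shows that $r\leq1$. Now sum over all pairs of states, and apply Proposition~\ref{prop:fekete} to~$G^a$:
\begin{equation}\label{eq:main}
\frac1{1-t/r^a}\leq G^a(t)\leq\sum_{\alpha,\beta\in X}t^{-|y_{\alpha,\beta}|}
\qquad\text{for }0<t<r.
\end{equation}
The right-hand side stays bounded as $t\to r$. Hence so does the left-hand side, and $r^a>r$.

\medskip
Conversely, assume that the system is accessible and not irreducible.

\emph{First case: the system is not alive.} Some letter $a$ occurs in no execution from some state. By accessibility, it occurs in no execution from any state. Thus $G^a=G$ and $r^a=r$.

\emph{Second case: the monoid is not irreducible.} Pick letters $a$ and $b$ in different components of $(\Sigma,D)$. Moving the letters of the component of $a$ to the right, we can write any trace as $x'x''$ with $x'\in\M^a$ and $x''\in\M^b$. Splitting trajectories accordingly gives $G(t)\leq G^a(t)G^b(t)$ for $t>0$. Thus $r\geq\min(r^a,r^b)$.

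In both cases the spectral property fails.
\end{proof}

\begin{remark}[an explicit gap]\label{rem:gap}
Consider an irreducible system with $N$ states and $m\geq1$ letters. A shortest path between two states has at most $N-1$ steps, so we may choose all $y_{\alpha,\beta}$ of length at most $L=(m+1)N$. Also $g_n\leq Nm^n$, whence $r\geq1/m$. Letting $t\to r$ in~\eqref{eq:main} yields
\[
1-\frac r{r^a}\geq\frac{r^L}{N^2}\geq\frac1{N^2\,m^{(m+1)N}}.
\]
\end{remark}

\begin{remark}[weights]\label{rem:weights}
As in~\cite{aj}, give each trajectory a weight $\lambda_\alpha(x)>0$, with $\lambda_\alpha(xx')=\lambda_\alpha(x)\lambda_{\alpha\cdot x}(x')$, and replace $t^{|x|}$ by $\lambda_\alpha(x)t^{|x|}$ in the growth series. The splitting inequalities remain true. The left-hand side of~\eqref{eq:kraft} acquires the constant factor~$\lambda_\beta(y)$, so that $r\leq1$ becomes $r<\infty$ and the sum in~\eqref{eq:main} acquires constant coefficients. The same proof thus gives Theorem~\ref{thm:main} for weighted systems.
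\end{remark}

\subsection{Example}

We borrow a two-state example from~\cite{amc}. Let $\M=\langle a,b,c,d\mid ad=da,\ bd=db\rangle$ act on $X=\{0,1\}$ by
\[
0\cdot a=0\cdot d=0,\qquad 0\cdot b=1,\qquad 1\cdot d=1,\qquad 1\cdot c=0,
\]
all other actions leading to~$\bot$. The executions without $c$ have the form $a^id^j$ or $a^ibd^j$. So $r^c=1$ and $G^c_{0,0}(t)=(1-t)^{-2}$. The loop $y=dabc$ at state $0$ contains every letter, although it is not a linking execution in the sense of~\cite{amc}. Inequality~\eqref{eq:kraft} reads $t^4<(1-t)^2$, which gives $r\leq(\sqrt5-1)/2<r^c$. The exact value is $r=1/2$.

\section{A probabilistic application of the spectral property}\label{sec:proba}

\subsection{Boundary at infinity and uniform measures}

We first recall some standard material; see~\cite[\S2]{aj} and~\cite{book}. Write $x\leq z$ if $z\in x\M$. A \emph{clique} is a product of distinct, pairwise commuting letters. An \emph{infinite trace} is a sequence $\xi=(c_i)_{i\geq1}$ of non empty cliques in which each letter of $c_{i+1}$ is $D$-related to a letter of~$c_i$. A trace $x$ is a \emph{prefix} of $\xi$ if $x\leq c_1\cdots c_n$ for some~$n$. Let $\BM$ be the space of infinite traces, and let $\up x$ be the set of those having $x$ as a prefix. A Borel probability measure on $\BM$ is determined by its values on the sets~$\up x$.

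Order the occurrences of letters in $\xi$ by the transitive closure of the relation ``comes before and is $D$-related to''. The prefixes of $\xi$ then correspond to the finite lower sets, ordered by inclusion. The occurrences of a given letter form a chain, which has two consequences.
\begin{itemize}
\item[(A)] A prefix $x$ of $\xi$ is determined by the numbers $|x|_b$, for $b\in\Sigma$.
\item[(B)] If $a$ occurs in~$\xi$, then $\xi$ has a least prefix containing~$a$, namely the lower set generated by the first~$a$. It is called the \emph{first hitting time} of~$a$.
\end{itemize}

\begin{definition}
A \emph{uniform measure} of a concurrent system is a family $(\nu_\alpha)_{\alpha\in X}$ of probability measures on $\BM$ with the following properties, for some real $s>0$ and some function $\Delta:X\times X\to\mathbb{R}_{>0}$. If $x\notin\M_\alpha$, then $\nu_\alpha(\up x)=0$. If $x\in\M_\alpha$ and $x'\in\M_{\alpha\cdot x}$, then
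\[
\nu_\alpha(\up x)=s^{|x|}\Delta(\alpha,\alpha\cdot x),
\qquad
\nu_\alpha\bigl(\up{(xx')}\bigr)=\nu_\alpha(\up x)\,\nu_{\alpha\cdot x}(\up{x'}).
\]
\end{definition}

For an accessible system, these identities imply the cocycle relation $\Delta(\alpha,\gamma)=\Delta(\alpha,\beta)\Delta(\beta,\gamma)$. An irreducible system over a non empty alphabet has a uniform measure, constructed in~\cite{abbes19}. We are only concerned with its uniqueness.

\subsection{Uniqueness of the uniform measure}

The following result is proved in~\cite{amc} through the Markov chain of states-and-cliques and the theory of reducible non negative matrices. We work directly on the states instead. The second step below begins with an estimate from~\cite[\S5.3]{amc}.

\begin{theorem}[Abbes, Mairesse and Chen]
An irreducible concurrent system has at most one uniform measure, and its parameter $s$ is the characteristic root~$r$.
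\end{theorem}

\begin{proof}
Let $\nu$ be a uniform measure, with parameters $s$ and~$\Delta$.

\emph{First step: $s=r$.} The sum $\sum_{|x|=n}\nu_\alpha(\up x)$ is the expected number of prefixes of length $n$ under~$\nu_\alpha$. It is at least~$1$, and at most $(n+1)^{\#\Sigma}$ by~(A). Sum over~$\alpha$. Since $\Delta$ takes finitely many values, all positive, we obtain $(g_ns^n)^{1/n}\to1$, that is, $s=r$.

\emph{Second step: one equation for each state and each letter.} For every~$n$, the $\nu_\alpha$-probability that the letter $a$ never occurs is at most $(\max\Delta)\,g^a_nr^n$. This tends to $0$ by Theorem~\ref{thm:main}. Let $P^a$ be the set of minimal elements among the traces containing~$a$. By~(B), almost every infinite trace has exactly one prefix in~$P^a$. Hence
\begin{equation}\label{eq:hit}
\sum_{x\in P^a\cap\M_\alpha}r^{|x|}\Delta(\alpha,\alpha\cdot x)=1
\qquad\text{for all $\alpha\in X$ and $a\in\Sigma$.}
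\end{equation}

\emph{Third step: a maximum principle.} Let $\nu'$ be a second uniform measure, with parameters $r$ and~$\Delta'$. Fix a state~$\alpha_0$ and put $\varphi(\beta)=\Delta(\alpha_0,\beta)/\Delta'(\alpha_0,\beta)$. By the cocycle relation,
\[
\frac{\Delta(\alpha,\beta)}{\Delta'(\alpha,\beta)}=\frac{\varphi(\beta)}{\varphi(\alpha)}.
\]
Let $\alpha$ maximize~$\varphi$, and let $a$ be any letter with $\alpha\cdot a\neq\bot$. Each term of~\eqref{eq:hit} is at most the corresponding term for~$\Delta'$, and both sums equal~$1$. So they agree term by term. The one-letter trace $a$ belongs to $P^a\cap\M_\alpha$, and its term gives $\varphi(\alpha\cdot a)=\varphi(\alpha)$. Thus $\alpha\cdot a$ also maximizes~$\varphi$. By accessibility, $\varphi$ is constant. Hence $\Delta=\Delta'$ and $\nu=\nu'$.
\end{proof}

\end{document}
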